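\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}[1]{\vspace{0.4cm}\noindent{\bf {\em #1}}}
\newcommand{\state}[1]{\vspace{0.35cm}\noindent{\bf #1}}

\begin{document}

\title{(Un)distorted diffeomorphisms in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} For every non-integer $s>1$, every compact manifold of dimension at least three carries a $C^s$ diffeomorphism that is undistorted in class $C^s$ and distorted in class $C^r$ for all $r<s$. In these dimensions, this answers the H\"older version of a question of Navas. The obstruction is a new length function built from the Jacobian.

\vspace{0.7cm}

An element $f$ of a group is {\em distorted} when it belongs to a finitely generated subgroup $\Gamma$ whose word-length satisfies $\|f^n\|_\Gamma=o(n)$. By subadditivity, it is enough to check this along a subsequence. The notion goes back to Gromov \cite{Gr}, and Franks and Handel \cite{FH} used it to rule out group actions on surfaces. A diffeomorphism lies in one group for each regularity below its own, and Navas \cite{Na1} asked whether these groups may disagree about it.

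\state{Question.} Let $M$ be a compact manifold and $1\le r<s$. Can an undistorted element of $\Diff^s(M)$ become distorted in $\Diff^r(M)$?

\vspace{0.35cm}

The question was posed for integers, and it makes equal sense for H\"older classes. The work on it so far is one-dimensional. Navas gave an example on the interval for $(r,s)=(1,2)$, and Dinamarca and Escayola \cite{DE} improved $r$ to any number below $2$. Both rely on the growth of the total variation of $\log Df^n$. Later results point the other way. Eynard-Bontemps and Militon \cite{EM} proved that a smooth, compactly supported diffeomorphism of the line is $C^\infty$-distorted as soon as it is $C^2$-distorted. Eynard-Bontemps and Navas \cite{EN} obtained a version in finite regularity, with a loss of derivatives, and showed that the natural cocycles of higher order give no new obstruction.

In higher dimension, the classical obstructions (growth of the derivative, displacement, linking of orbits; see \cite{CF,FH}) already apply in class $C^1$. To our knowledge, no example was known on a closed manifold of dimension greater than one, for any pair $1\le r<s$. We give examples in all non-integer regularities. Write $\Diff^{<s}(M):=\bigcap_{1\le r<s}\Diff^r(M)$.

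\state{Main Theorem.} {\em Let $M$ be a compact manifold of dimension $d\ge3$, and let $s>1$ be a non-integer. There is a $C^s$ diffeomorphism $f$ of $M$ that is undistorted in $\Diff^s(M)$ and distorted in $\Diff^r(M)$ for every $1\le r<s$.

Moreover, given any positive sequence $\kappa_n\to\infty$, one can choose $f$ and a finitely generated group $\Gamma\subset\Diff^{<s}(M)$ containing it, all supported in a ball, so that $\|f^n\|_\Gamma\le\kappa_n\log n$ for infinitely many $n$.}

\vspace{0.35cm}

We do not settle the Question for integer $s$. There the method misses linear growth, though only by a factor that diverges as slowly as we wish.

\state{Complement.} {\em Let $d\ge3$, let $s\ge2$ be an integer other than $1+d/2$, and let $\kappa_n\to\infty$. There is $f\in\Diff^s(M)$ that satisfies the second paragraph of the Main Theorem, while in every finitely generated subgroup of $\Diff^s(M)$ containing $f$ one has $\|f^n\|\ge n/\kappa_n$ for all large $n$.}

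\vspace{0.35cm}

The logarithm of the Jacobian of a word of length $N$ is a sum of $N$ H\"older functions, each composed with a diffeomorphism. In \S1 we bound $N$ from below by looking at this sum at very high frequencies. The point is that each term can be large only on a bounded volume of the cotangent bundle, however complicated the diffeomorphism is. In \S2 we perturb a twist so that the Jacobians of its iterates need linearly many terms. In \S3 we write these iterates as short words in lower regularity, and in \S4 we pass to the limit. Surfaces are discussed in \S5.

Several ingredients are borrowed. The scheme of successive conjugations is that of Anosov and Katok \cite{AK}. Storing infinitely many small diffeomorphisms in one generator is an idea of Calegari and Freedman \cite{CF}, developed by Avila \cite{Av} and Militon \cite{Mi}. The use of Baumslag--Solitar relations follows \cite{Na1}. The lower bound is in the spirit of the work of Vitushkin and Henkin on linear superpositions \cite{VH} and of the defect measures of Tartar and G\'erard \cite{Ta,Ge}, although we use none of their results.


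\section{On an asymptotic distortion for H\"older diffeomorphisms}

Throughout, $M$ is smooth and compact, possibly with boundary, and $\sigma:=s-1>0$. We fix a smooth volume and a finite atlas whose charts have convex images and extend smoothly to their closures. For $a=k+\alpha$, with $k$ an integer and $0<\alpha\le1$, we let $[\phi]_a$ be the $\alpha$-H\"older seminorm of $D^k\phi$, and $\|\phi\|_a:=\|\phi\|_{C^k}+[\phi]_a$. On $M$, we take the maximum over the charts. A set of $C^s$ diffeomorphisms is {\em bounded} if its elements and their inverses, viewed as maps into a Euclidean space containing $M$, are bounded for $\|\cdot\|_s$. Such a set is relatively compact in $\Diff^1(M)$.

Let $Jf>0$ denote the Jacobian of $f$. For $\psi\in C^\sigma(M)$, let $V(\psi)$ be the least $N$ for which one can write
\begin{equation}\label{sum}
\psi=\sum_{i=1}^N\phi_i\circ h_i,\qquad \|\phi_i\|_\sigma\le1,\quad h_i\in\Diff^s(M).
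\end{equation}
This number is finite, subadditive in $\psi$, and invariant under composition with $C^s$ diffeomorphisms. Since $\log J(fg)=(\log Jf)\circ g+\log Jg$, the map $f\mapsto V(\log Jf)$ is a length function on $\Diff^s(M)$. Hence
$$\mathrm{dist}^s_\infty(f):=\lim_{n\to\infty}\frac{V(\log Jf^n)}{n}$$
exists and vanishes on distorted elements. For $M=[0,1]$ and $s=2$, each term of (\ref{sum}) has total variation at most $1$, so this quantity dominates the asymptotic distortion of \cite{Na2}.

For a bounded set $\B$, we denote by $\Sigma(N,\B)$ the uniform closure of the set of sums (\ref{sum}) with all the $h_i$ in $\B$.

Under magnification, the $h_i$ become linear maps. The next lemma deals with that situation. Put $e(t):=e^{2\pi it}$. If $\Psi$ is a function on $\R^d$ with periods $A\Z^d$, we write $\Psi(v)=\sum\widehat\Psi(\xi)e(\xi\cdot v)$, where $\xi$ ranges over $A^{-1}\Z^d$. Let $\nu$ be the measure giving mass $A^{-d}$ to each point of this lattice.

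\state{Lemma 1.} {\em For every compact set $\mathcal K\subset\mathrm{GL}_d(\R)$ there are $A_0$ and $\rho_0$ with the following property. Let $A\ge A_0$, and let $\Psi$ be a smooth function with periods $A\Z^d$ such that
$$\Psi=P+\sum_{i=1}^N\Phi_i\circ L_i,\qquad P\text{ a polynomial},\quad[\Phi_i]_\sigma\le1,\quad L_i\in\mathcal K.$$
Put $b:=A^{d/2}|\widehat\Psi|$ and $\Delta:=\sum_i(1+|\det L_i|)$. Then, for a constant $C$ that depends only on $d$ and $\sigma$:

\smallskip
\noindent{\em (a)} if $\sigma>d/2$, then $\int_{|\xi|\ge1}\min(1,b)\,d\nu\le C\Delta$;

\smallskip
\noindent{\em (b)} if $\sigma<d/2$, then $\int_{1\le|\xi|\le2d}b\,d\nu\le C\Delta$;

\smallskip
\noindent{\em (c)} if $\sigma=d/2$, then $\int_{1\le|\xi|\le\rho}b\,d\nu\le C\Delta\log\rho$ for all $\rho\ge\rho_0$.}

\state{Proof.} Put $|\xi|_i:=|(L_i^\top)^{-1}\xi|$. There is a power of two $t_0<1$, depending only on $\mathcal K$, such that $t_0|\xi|\le|\xi|_i\le|\xi|/t_0$. Let $A_0:=\sqrt d/t_0^2$. For $t\ge t_0$, a cube of side $1/A$ centered in $\{|\xi|_i<t\}$ lies in $\{|\xi|_i<2t\}$. Therefore
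\begin{equation}\label{count}
\nu\{|\xi|_i<t\}\le C\,|\det L_i|\,t^d\qquad(t\ge t_0).
\end{equation}

Take a Schwartz function $w\ge0$ of integral $1$ whose Fourier transform has compact support in the open ball of radius $\min(1/A,\,t_0^2/4)$. The exponentials with frequencies in $A^{-1}\Z^d$ are then orthonormal in $L^2(w)$. The $\Phi_i$ grow at most polynomially, so we may define
$$c_i(\xi):=\int\Phi_i(L_iv)\,e(-\xi\cdot v)\,w(v)\,dv,\qquad b_i:=A^{d/2}|c_i|.$$
For a nonzero $\xi$ in the lattice, the corresponding integral for $P$ vanishes. Thus $\widehat\Psi(\xi)=\sum_ic_i(\xi)$, and $b(\xi)\le\sum_ib_i(\xi)$.

Let $t\ge t_0$. Convolve $\Phi_i$ with a Schwartz kernel of scale $1/t$ whose Fourier transform equals $1$ near the origin and vanishes outside the ball of radius $t/2$. By Taylor's formula, this gives $\Phi_i=\Phi'+\Phi''$, where $\Phi'$ has spectrum in that ball and $\|\Phi''\|_\infty\le Ct^{-\sigma}$. The spectrum of $(\Phi'\circ L_i)\,w$ lies in $\{|\xi|_i\le t/2+t_0/4\}$, so $\Phi'$ does not contribute to $c_i(\xi)$ when $|\xi|_i\ge t$. Bessel's inequality for $\Phi''\circ L_i$ gives
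\begin{equation}\label{bessel}
\int_{|\xi|_i\ge t}b_i^2\,d\nu\le C\,t^{-2\sigma}.
\end{equation}
By (\ref{count}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{shell}
\int_{t\le|\xi|_i<2t}b_i\,d\nu\le C\,|\det L_i|^{1/2}\,t^{d/2-\sigma}.
\end{equation}

The set $\{|\xi|\ge1\}$ is covered by the shells in (\ref{shell}) with $t\ge t_0$ a power of two. For (a), use (\ref{count}) on $\{|\xi|_i<1\}$, and sum (\ref{shell}) over $t\ge1$. For (b), sum (\ref{shell}) over $t<1$, and on $\{|\xi|_i\ge1\}$ use (\ref{bessel}) together with $\nu\{|\xi|\le2d\}\le C$. For (c), at most $\log_2(\rho/t_0^2)+2$ shells meet the domain, and this is at most $C\log\rho$ if $\rho_0$ is large. In each case the contribution of $b_i$ is at most $C(1+|\det L_i|)$. $\hfill\square$

\vspace{0.35cm}

The lemma suggests two ways of making $\Delta$ grow like $n$. If $\sigma>d/2$, one should spread $n$ copies of a function over disjoint sets of frequencies, which is what a twist does. If $\sigma\le d/2$, one should add them in phase, which is what a rotation can do. We call these the {\em twist case} and the {\em rotation case}.


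\section{How to force $C^s$ undistortion}

From now on, $s$ is as in the Main Theorem or the Complement. In particular, $s$ is not an integer if $\sigma=d/2$.

\step{Building the starting diffeomorphism $T$.} We identify an open ball of $M$ with $\R^d$, and we let $\mathbf B\subset\R^d$ be the closed ball of radius $5$. Let $R_\theta$ be the rotation of angle $2\pi\theta$ in the first two coordinates. Fix an irrational $\gamma$ and a smooth function $\tau$, compactly supported in $(-1,2)$, such that on $[0,1]$
$$\tau(z)=10z\quad\text{(twist case)},\qquad\tau(z)=\gamma\quad\text{(rotation case)}.$$
Let $T$ act on the sphere of radius $z+2$ by $R_{\tau(z)}$ for $-1<z<2$, and trivially elsewhere.

Away from the axis of rotation, these spheres contain an open set
$$\Omega\simeq\T\times(-1,2)\times(-1,3)^{d-2},\qquad\T=\R/\Z,$$
with coordinates $x=(x_1,\dots,x_d)$ in which $T(x)=x+\tau(x_2)\mathbf e_1$. We write $\theta=x_1$, $z=x_2$, $t=x_d$ and $y=(x_1,\dots,x_{d-1})$. We may assume that the volume is $dx$ on $Q:=\T\times[0,1]^{d-2}\times[0,2]$. A diffeomorphism is {\em vertical} if it is supported in $Q$ and preserves $y$.

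A {\em model} is a pair $(H,G)$ of smooth vertical diffeomorphisms such that $\|DH-I\|_\infty<1/2$ and $G$ is supported in $\{z\in W\}$, for a given compact set $W\subset[0,1]$ of measure less than $1/4$. In the rotation case we require $W=\emptyset$, so that $G=\Id$. The diffeomorphism of the model is
$$f:=H\,T\,G\,H^{-1}.$$
In the rest of this section we fix a model, a number $0<\eta\le1$, an integer $m\ge1$ and a bounded set $\B$, and we perturb $f$.

\step{Building a profile with flat spectrum.} There are smooth functions $\beta,\beta^*$ on $\R$, supported in $[0,1]$ and with $\beta>0$ on $(0,1)$, such that the time-$u$ map of $\beta^*\partial_t$ conjugates the time-$a$ map of $\beta\partial_t$ to its time-$e^ua$ map. They come from a classical smooth action of the affine group on the interval that is flat at the endpoints; see \cite{Ts} and \cite[\S2]{Na1}. Fix also a Schwartz function $\mu$ whose Fourier transform is supported in $(1,2)$ and equals $1$ on $[5/4,7/4]$. For an odd integer $P$ and an odd prime $A$, put
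$$Y_P(t):=2\,\mathrm{Re}\sum_{j\in\Z}e(j^2/P)\,\mu(t-j),\qquad X_A(t):=\sum_{j\in\Z}\Big(\frac jA\Big)\beta(t-j),$$
where the coefficient in the second sum is the Legendre symbol. These functions have periods $P$ and $A$, and each of their derivatives is bounded independently of $P$ and $A$. The modulus of a quadratic Gauss sum is the square root of its length. Hence
\begin{equation}\label{gauss}
|\widehat{Y_P}(\xi)|=P^{-1/2}\,\big|\widehat\mu(|\xi|)\big|,\qquad|\widehat{X_A}(\xi)|=A^{-1/2}\,|\widehat\beta(\xi)|
\end{equation}
for $\xi\in P^{-1}\Z$ and $\xi\in A^{-1}\Z\setminus\Z$, respectively. Note that $\widehat\beta$ does not vanish on $[1/8,1/4]$, because $\beta\ge0$ is supported in $[0,1]$.

Let $\mathcal K\subset\mathrm{GL}_d(\R)$ be a compact set containing the differentials on $Q$, read in our charts, of all the maps $hH$ with $h\in\B$. Take $A_0,\rho_0$ from Lemma 1, and fix a prime $A\ge\max(A_0,100)$. Let $\ell:=0$ if $\sigma\ne d/2$; otherwise take $\ell\ge0$ with $3^\ell\ge\rho_0$. The {\em profile} is
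\begin{align*}
U(v)&:=Y_A(v_1)\cdots Y_A(v_{d-1})\,X_A(v_d)&&\text{(twist case)},\\
U(v)&:=\sum_{l=0}^{\ell}3^{-ls}\prod_{i=1}^dY_{3^lA}(3^lv_i)&&\text{(rotation case)}.
\end{align*}
It has periods $A\Z^d$, and $\|U\|_s$ is bounded independently of $A$ and $\ell$. When $\ell>0$, this is the usual estimate for Weierstrass sums with a non-integer exponent.

We insert $U$ at frequency $\lambda=Aq$, where $q$ is a large integer. We write $O_*(\lambda^{-a})$ for a function whose derivatives of each order $k\ge0$ are $O(\lambda^{k-a})$, with constants that may depend on everything but $\lambda$. By interpolation, such a function has $\|\cdot\|_r$ norm $O(\lambda^{r-a})$.

\step{The perturbation in the twist case.} Choose a smooth function $0\le\chi\le1$ of $(x_2,\dots,x_{d-1})$, with compact support in $((0,1)\setminus W)\times(0,1)^{d-3}$, that equals $1$ on an open set of measure at least $1/2$. Let $Z$ be the corresponding open subset of $\T\times(0,1)^{d-1}$.

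Let $\varsigma(t)$ be $1$ on $[0,1]$, $-1$ on $(1,2]$ and $0$ elsewhere. The vector field $\varsigma(t)X_A(\lambda t)\partial_t$ is smooth, since $X_A$ is flat at the integers. For a function $a(y)$, let $\varphi^a$ move each point $(y,t)$ along this field for time $a(y)$. Then
\begin{equation}\label{rules}
\varphi^a\varphi^{a'}=\varphi^{a+a'},\qquad\varphi^a\,T=T\,\varphi^{a\circ T}.
\end{equation}
We take
$$a(y):=\eta\,\lambda^{-s}\chi\prod_{i<d}Y_A(\lambda x_i),\qquad E:=\varphi^a.$$

As a function of $\theta$, $a$ only contains the harmonics $e(jq\theta)$ with $0<|j|<2A$. Let $\zeta:\T\to[0,1]$ be smooth and equal to $1$ near the points of order less than $2A$. Put $\tilde a:=\zeta(10qz)\,a$. Let $\bar a$ be obtained from $a$ by multiplying the harmonic $e(jq\theta)$ by
$$\frac{1-\zeta(10qz)}{e(10jqz)-1},$$
which is a fixed smooth function of $10qz\in\T$. Then $\bar a\circ T-\bar a=a-\tilde a$, and both $\bar a$ and $\tilde a$ are $O_*(\lambda^{-s})$. Put
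$$K:=\varphi^{\bar a},\qquad G':=G\,\varphi^{\tilde a}.$$
The map $G$ commutes with $K$ and $\varphi^{\tilde a}$, because they live over disjoint sets of values of $z$. So (\ref{rules}) gives
\begin{equation}\label{conj}
T\,G\,E=K\,T\,G'\,K^{-1}.
\end{equation}
The set of $z\in[0,1]$ with $10qz\in\mathrm{supp}\,\zeta$ has the same measure as $\mathrm{supp}\,\zeta$. We fix $\zeta$ with so small a support that adding this set to $W$ keeps the measure below $1/4$.

\step{The perturbation in the rotation case.} Now let $0\le\chi\le1$ be a smooth function of $(x_2,\dots,x_d)$, with compact support in $(0,1)^{d-1}$, that equals $1$ on an open set of measure at least $1/2$. Let $Z$ be the product of $\T$ with this set, and put $\varsigma:=1$. The frequencies of the trigonometric polynomial $U$ have $\xi_1\ne0$. Fix $\delta>0$ so small that all of them satisfy
\begin{equation}\label{phase}
0<|A\xi_1\delta|\le\frac1{6m}.
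\end{equation}
We let $q$ tend to infinity in such a way that $q\gamma\to\delta$ modulo $1$. The equation $\bar U(v+\lambda\gamma\mathbf e_1)-\bar U(v)=U(v)$ then has a solution with the same frequencies as $U$ and with bounded coefficients, because the divisors tend to $e(A\xi_1\delta)-1\ne0$. Put
$$K(x):=x+\eta\,\lambda^{-s}\chi\,\bar U(\lambda x)\,\mathbf e_d,\qquad E:=T^{-1}KTK^{-1},\qquad G':=\Id.$$
For large $\lambda$ these are vertical diffeomorphisms, and (\ref{conj}) holds again.

\step{The new model.} In both cases $Z$ is $T$-invariant and has volume at least $1/2$. In the rescaled variable $\lambda x$, the maps $K$ and $E$ are $O(\lambda^{-\sigma})$-close to the identity in every $C^k$ norm. A first order expansion in that variable gives
\begin{equation}\label{exp}
E=\Id+u\,\mathbf e_d+O_*(\lambda^{-s-\sigma}),\qquad u(x):=\eta\,\lambda^{-s}\chi\,\varsigma\,U(\lambda x).
\end{equation}
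Also, $H':=HK=H+O_*(\lambda^{-s})$ and $G'=G+O_*(\lambda^{-s})$. Hence $(H',G')$ is a model for large $\lambda$. By (\ref{conj}), its diffeomorphism is
$$f'=H\,F\,H^{-1},\qquad F:=T\,G\,E.$$
The maps $f$ and $f'$ differ only on $Q$, and only in the coordinate $t$. We view $f'-f$ as a function on $\Omega$.

\state{Proposition.} {\em There are constants $c_0,C_0>0$, independent of the model and of $\eta,m,\B$, such that the following holds as $\lambda\to\infty$:

\smallskip
\noindent{\em (i)} $H'\to H$, $G'\to G$ and $f'\to f$ in class $C^r$, for every $r<s$;

\smallskip
\noindent{\em (ii)} $\limsup\|f'-f\|_s\le C_0\,\eta$;

\smallskip
\noindent{\em (iii)} for all large $\lambda$, one has $\log J(f'^{\,n})\notin\Sigma(N,\B)$ whenever $1\le n\le m$ and $N\le c_0\,\eta\,n$.}

\state{Proof.} In this proof, $C$ denotes constants with the same independence as $C_0$. Since $G=\Id$ near the support of $u$, (\ref{exp}) and Taylor's formula give
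$$f'-f=(u\,w)\circ H^{-1}+O_*(\lambda^{-s-\sigma}),$$
where $w$ is the last component of $(\partial_dH)\circ T$. Together with the estimates on $H'$ and $G'$, this proves (i). The error term tends to zero for $\|\cdot\|_s$. Moreover, $[u]_s\le C\eta+o(1)$, while $\|u\|_r\to0$ for $r<s$. By the Leibniz and chain rules,
$$\|(uw)\circ H^{-1}\|_s\le C\,\|w\|_\infty\,\|DH^{-1}\|_\infty^s\,[u]_s+o(1),$$
because the higher derivatives of $w$ and $H^{-1}$ only multiply terms that tend to zero. As $\|w\|_\infty\le2$ and $\|DH^{-1}\|_\infty\le2$, we get (ii).

To prove (iii), fix $n\le m$ and $N$, and suppose that $\log J(f'^{\,n})\in\Sigma(N,\B)$ along a sequence of values of $\lambda$. We will show that $\eta n\le CN$. There are finitely many pairs $(n,N)$ to consider, so (iii) follows with $c_0:=1/(2C)$.

We have $\log JF^n=\log J(f'^{\,n})\circ H+\log JH-(\log JH)\circ F^n$. On $Z$, $F^k=T^k+O(\lambda^{-s})$ for $k\le n$. Hence, uniformly on $Z$,
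\begin{equation}\label{rel}
\log JF^n=\sum_{i=1}^N\phi_i\circ g_i+\psi_0+O(\lambda^{-s}).
\end{equation}
Here $\psi_0$ is a fixed smooth function, while $\phi_i$ and $g_i$ depend on $\lambda$, with $\|\phi_i\|_\sigma\le1$ and $g_i\in\B H$. Passing to a subsequence, each $g_i$ converges in class $C^1$ to a diffeomorphism $\bar g_i$.

Fix $x\in Z$. We evaluate (\ref{rel}) at $x+v/\lambda$, multiply by $\lambda^\sigma$, and let $\lambda\to\infty$ along a further subsequence. All the limits below are locally uniform in $v\in\R^d$.

\smallskip
{\em The left-hand side.} On $Z$ we have $G=\Id$, $JT=1$, and, by (\ref{exp}),
$$\lambda^\sigma\log JE(x')=\eta\,(\partial_dU)(\lambda x')+O(\lambda^{-\sigma}).$$
The differential of $T$ on $Z$ is a constant integer matrix $\Lambda$, so
$$\lambda F^k(x+v/\lambda)=\lambda T^k(x)+\Lambda^kv+O(\lambda^{-\sigma}).$$
We may assume that $\lambda T^k(x)$ converges modulo $A\Z^d$ to a point $v_k$. By the chain rule, the left-hand side converges to the periodic function
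$$\Psi(v):=\eta\sum_{k=0}^{n-1}(\partial_dU)(v_k+\Lambda^kv).$$

\smallskip
{\em The right-hand side.} Work in a chart around the interior point $\bar g_i(x)$. Let $P_i$ be the Taylor polynomial of $\phi_i$ at $g_i(x)$ of degree $\lceil\sigma\rceil-1$. The functions
$$v\mapsto\lambda^\sigma(\phi_i-P_i)\big(g_i(x)+v/\lambda\big)$$
have $[\,\cdot\,]_\sigma\le1$, and their jets of that degree vanish at the origin. By the Arzel\`a--Ascoli theorem, we may assume that they converge to a function $\Phi_i$ on $\R^d$ with $[\Phi_i]_\sigma\le1$. Since $\lambda\big(g_i(x+v/\lambda)-g_i(x)\big)$ tends to $L_iv$, where $L_i:=D\bar g_i(x)\in\mathcal K$, we get
$$\lambda^\sigma(\phi_i-P_i)\big(g_i(x+v/\lambda)\big)\longrightarrow\Phi_i(L_iv).$$
The remaining terms $P_i\circ g_i$ and $\psi_0$ are bounded for $\|\cdot\|_s$ near $x$. At $x+v/\lambda$, they are therefore polynomials in $v$ of degree at most $\lceil\sigma\rceil$, up to $O(\lambda^{-s})$, and this error disappears in the limit. A limit of such polynomials is a polynomial. Thus $\Psi-\sum_i\Phi_i\circ L_i$ is a polynomial, and Lemma 1 applies, with
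$$\Delta\le C\sum_{i=1}^N\big(1+J\bar g_i(x)\big).$$

\smallskip
{\em The spectrum of $\Psi$.} In the twist case, the frequencies of the $k$-th term of $\Psi$ are the vectors
$$(\xi_1,\ \xi_2+10k\xi_1,\ \xi_3,\dots,\xi_d),$$
where $\xi$ is a frequency of $\partial_dU$. Since $1<|\xi_1|<2$ and $|\xi_2|<2$, different values of $k$ give disjoint sets. By (\ref{gauss}), $b\ge\eta/C$ at those vectors for which $\xi\in[5/4,7/4]^{d-1}\times[1/8,1/4]$. They have norm at least $1$ and form a set of $\nu$-measure at least $n/C$. Part (a) of Lemma 1 gives $\eta n\le C\Delta$.

In the rotation case, $\Lambda=I$ and $v_k=v_0+kA\delta\,\mathbf e_1$. By (\ref{phase}), $|\sum_{k<n}e(kA\xi_1\delta)|\ge n/2$ for every frequency $\xi$ of $U$. The $\ell+1$ terms of $U$ have disjoint spectra. So (\ref{gauss}) shows that, for $0\le l\le\ell$,
$$b\ge\frac{\eta\,n}{C}\,3^{-l(\sigma+d/2)}\quad\text{on}\quad3^l\,[5/4,7/4]^d,$$
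and this cube has $\nu$-measure at least $3^{ld}/C$. If $\sigma<d/2$, part (b) gives $\eta n\le C\Delta$. If $\sigma=d/2$, each cube contributes at least $\eta n/C$ to the integral of $b$. Part (c) with $\rho=2d\cdot3^\ell$ then gives $(\ell+1)\,\eta n\le C(\ell+1)\Delta$.

\smallskip
{\em Conclusion.} In all cases, $\eta n\le C\sum_i(1+J\bar g_i(x))$ for every $x\in Z$. The diffeomorphisms $\bar g_i$ do not depend on $x$, and $\int_ZJ\bar g_i\le\mathrm{vol}(M)$. Integrating over $Z$ gives $\eta n\le CN$. $\hfill\square$


\section{How to keep distortion in lower regularity}

We next write the powers of $TG$ as products of two commutators $[w,S]=wSw^{-1}S^{-1}$, with $S$ fixed and $w$ a short word in diffeomorphisms close to the identity. This is useful because of the following version of the trick of \cite{CF,Av,Mi}, proved in the Appendix. Fix numbers $1<r_0<r_1<\cdots$ that tend to $s$.

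\state{Lemma 2.} {\em There are positive numbers $\varepsilon_l$ with the following property. Let $g_0,g_1,\ldots\in\Diff^{<s}(M)$ be supported in $\mathbf B$, with $\|g_l-\Id\|_{r_l}\le\varepsilon_l$. Then there are $g,\varpi\in\Diff^{<s}(M)$, compactly supported in $\R^d$, such that, for every diffeomorphism $S$ supported in $\mathbf B$ and every word $w$ of length $N$ in $g_0,\dots,g_l$, the commutator $[w,S]$ is a word of length at most $2N(2l+1)+2$ in $g$, $\varpi$ and $S$.}

\vspace{0.35cm}

Say that a sequence $(w_n)$ of smooth diffeomorphisms supported in $\mathbf B$ is {\em compressible} if there are a smooth flow $(D^u)$ supported in $\mathbf B$ and times $u_n=O(\log n)$ such that
$$\|D^{-u_n}w_nD^{u_n}-\Id\|_s\to0.$$
Cutting $u_n$ into short equal pieces, we see the following. Given $\varepsilon>0$, for all large $n$ the map $w_n$ is a word of length $O(\log n)$ in two smooth diffeomorphisms, depending on $n$, that are supported in $\mathbf B$ and $\varepsilon$-close to the identity for $\|\cdot\|_s$.

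\step{On the powers of $T$.} Let $T_n$ act on the sphere of radius $z+2$ by $R_{n\tau(z)/2}$. Let $\iota$ be a smooth diffeomorphism supported in $\mathbf B$ that agrees with the rotation $\mathrm{diag}(1,-1,-1,1,\dots,1)$ on the ball of radius $4$. It conjugates $T_n$ to its inverse, so
\begin{equation}\label{com1}
T^n=[T_n,\iota].
\end{equation}
We claim that $(T_n)$ is a product of finitely many compressible sequences.

The group $\mathrm{SL}_d(\R)$ acts on the unit sphere by $\omega\mapsto L\omega/|L\omega|$. Hence a smooth map $(-1,2)\to\mathrm{SL}_d(\R)$ that is the identity near the ends defines a diffeomorphism supported in $\mathbf B$. Since $d\ge3$, the loop $\theta\mapsto R_{2\theta}$, $\theta\in\T$, is null-homotopic. It is therefore a finite product of smooth based loops that stay as close to the identity as we wish. The Lie algebra $\mathfrak{sl}_d(\R)$ has a basis of nilpotent matrices of rank one. Using the associated coordinates of the second kind, we obtain
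$$R_{2\theta}=\prod_{k=1}^p\exp\big(c_k(\theta)\,\mathsf n_k\big),$$
where each $\mathsf n_k$ is nilpotent of rank one, and $c_k:\T\to\R$ is smooth with $c_k(0)=0$.

Thus $T_n$ is the product of the $p$ diffeomorphisms defined by $\exp\big(c_k(n\tau(z)/4)\,\mathsf n_k\big)$. Choose $\mathsf h_k\in\mathfrak{sl}_d(\R)$ with $[\mathsf h_k,\mathsf n_k]=\mathsf n_k$, and a cut-off function $\chi_0(z)$ equal to $1$ on the support of $\tau$. Let $D^u$ be defined by $\exp(u\chi_0(z)\mathsf h_k)$. Conjugating the $k$-th factor by $D^{-u}$ multiplies $c_k(n\tau/4)$ by $e^{-u}$. The $C^{\lceil s\rceil}$ norm of this function grows polynomially in $n$, so a large multiple of $\log n$ serves as $u_n$. This proves the claim.

\step{On the powers of the vertical part.} This step is only needed in the twist case. Consider one of the factors $\varphi^{\tilde a}$ of \S2, and put $\tilde a_n:=\sum_{k<n}\tilde a\circ T^k$. By (\ref{rules}), $(T\varphi^{\tilde a})^n=T^n\varphi^{\tilde a_n}$. Let $\Theta_n$ agree with $\varphi^{\tilde a_n}$ where $0\le t\le1$, and with the identity elsewhere. Fix once and for all a smooth diffeomorphism $S$, supported in $\Omega$, that is the translation by $\mathbf e_d$ on $\T\times[0,1]^{d-1}$. The vector field defining $\varphi$ changes sign under this translation, so
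\begin{equation}\label{com2}
\varphi^{\tilde a_n}=[\Theta_n,S].
\end{equation}

The sequence $(\Theta_n)$ is compressible. Indeed, let $(D^u)$ be the flow of
$$\chi_1(y)\sum_{j=0}^{\lambda-1}\lambda^{-1}\beta^*(\lambda t-j)\,\partial_t,$$
where $\chi_1$ is a cut-off function equal to $1$ on $\T\times[0,1]^{d-2}$. On each interval $[j/\lambda,(j+1)/\lambda]$, the function $X_A(\lambda t)$ is a multiple of $\beta(\lambda t-j)$. So conjugating $\Theta_n$ by $D^{-u}$ replaces $\tilde a_n$ by $e^{-u}\tilde a_n$. Once more, the $C^{\lceil s\rceil}$ norm of $\tilde a_n$ grows polynomially in $n$.

Finally, note that for fixed $n$ we have $\Theta_n=\Id+O_*(\lambda^{-s})$ as $\lambda\to\infty$.


\section{Passing to the limit}

We prove the Main Theorem and the Complement together. We may assume that $\kappa_n\le\sqrt n$. Choose integers $m_1<m_2<\cdots$ such that $\kappa_n\ge4^{j+1}$ for $n>m_j$. Let $\B_j$ be the bounded set of products of at most $m_j$ elements $h\in\Diff^s(M)$ with $\|h^{\pm1}\|_s\le j$. Put $\eta_j:=1$ if $s$ is not an integer, and $\eta_j:=2^{-j}$ otherwise.

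\step{The induction.} Start from the model $(H_0,G_0)=(\Id,\Id)$. At stage $j\ge1$, apply \S2 to $(H_{j-1},G_{j-1})$, with $\eta_j,m_j,\B_j$ and a large frequency $\lambda_j$. This gives a model $(H_j,G_j)$, its diffeomorphism $f_j$, and the sequence $(\Theta_{j,n})_n$ of \S3. In the rotation case we let $\Theta_{j,n}:=\Id$.

Right after stage $i$, we reserve the next $2(p+i)+1$ unused indices $l$ in Lemma~2. By \S3, for large $n$ the maps $T_n$ and $\Theta_{1,n}\cdots\Theta_{i,n}$ are words of length at most $C_i\log n$ in $2(p+i)$ diffeomorphisms that are small enough to occupy the first $2(p+i)$ of these indices. Here $C_i$ does not depend on $n$. Let $l_i$ be the last reserved index. We fix such an $n=n_i>i$, so large that
\begin{equation}\label{ni}
4(C_i\log n_i+1)(2l_i+1)+6\le\kappa_{n_i}\log n_i,
\end{equation}
and we assign these diffeomorphisms to their indices. The index $l_i$ is kept for the later stages.

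By the Proposition and the last sentence of \S3, we can take each $\lambda_j$ so large that the following conditions hold.

\smallskip
\noindent(A) The differences $H_j-H_{j-1}$, $G_j-G_{j-1}$ and $f_j-f_{j-1}$ have $\|\cdot\|_{r_j}$ norm at most $4^{-j}$.

\smallskip
\noindent(B) $\|f_j-f_{j-1}\|_s\le2C_0\eta_j$, and $f_j$ satisfies (iii) for $\eta_j,m_j,\B_j$.

\smallskip
\noindent(C) For each $i<j$, the $C^1$ distance from $f_j$ to $f_{j-1}$ is at most $2^{-j}d_i$. Here $d_i>0$ is such that every diffeomorphism within $C^1$ distance $d_i$ of $f_i$ satisfies (iii) for $\eta_i,m_i,\B_i$. Such a $d_i$ exists because the sets $\Sigma(N,\B_i)$ are closed.

\smallskip
\noindent(D) For each $i<j$, the map $\Theta_{j,n_i}$ is $4^{-j}$-close to the identity for $\|\cdot\|_{r_j}$, and $2^{-j}\varepsilon_{l_i}$-close to it for $\|\cdot\|_{r_{l_i}}$.

\smallskip
\noindent(E) If $s=k+\alpha$ with $0<\alpha<1$, then $w_j:=D^k(f_j-f_{j-1})$ satisfies $\|w_j\|_\infty\le2^{-j}\delta_{j-1}^\alpha$. Here $\delta_0:=1$. Once the smooth function $w_j$ is known, we choose $0<\delta_j<\delta_{j-1}/2$ so that $|w_j(x)-w_j(x')|\le2^{-j}|x-x'|^\alpha$ whenever $|x-x'|\le\delta_j$.

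\smallskip
By (A), $H_j$ and $G_j$ converge to elements $H$ and $G$ of $\Diff^{<s}(M)$, and $f_j$ converges in class $C^1$ to the diffeomorphism
$$f:=H\,T\,G\,H^{-1}.$$

\step{The limit is of class $C^s$.} For integer $s$ this follows from (B), since $\sum\eta_j<\infty$. Otherwise, let $\delta_i<|x-x'|\le\delta_{i-1}$. By (E), $|w_j(x)-w_j(x')|\le2^{1-j}|x-x'|^\alpha$ for every $j\ne i$. By (B), the term $j=i$ is at most $2C_0|x-x'|^\alpha$. Hence $\sum_jw_j$ is $\alpha$-H\"older, and $f\in\Diff^s(M)$.

\step{The lower bounds.} By (B) and (C), for every $j$,
\begin{equation}\label{low}
\log Jf^n\notin\Sigma(N,\B_j)\quad\text{whenever}\quad1\le n\le m_j,\quad N\le c_0\,\eta_j\,n.
\end{equation}
Suppose that $s$ is not an integer. Any expression (\ref{sum}) for $\log Jf^n$ involves finitely many diffeomorphisms, and they lie in $\B_j$ for large $j$. So $V(\log Jf^n)>c_0n$ for all $n$. Thus $\mathrm{dist}^s_\infty(f)\ge c_0$, and $f$ is undistorted in $\Diff^s(M)$.

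Suppose now that $s$ is an integer, and let $f$ belong to a finitely generated subgroup of $\Diff^s(M)$. Choose an integer $k$ that bounds $\|h\|_s$ and $\|\log Jh\|_\sigma$ as $h$ ranges over the generators and their inverses. Let $m_{j-1}<n\le m_j$, with $j$ large. If $N:=\|f^n\|\le n$, the chain rule shows that $\log Jf^n\in\Sigma(kN,\B_j)$. By (\ref{low}),
$$N>\frac{c_0\,2^{-j}}{k}\,n\ge4^{-j}n\ge\frac n{\kappa_n}.$$
If $N>n$, the bound $N\ge n/\kappa_n$ is obvious.

\step{The upper bound.} The factors of $G$ live over pairwise disjoint sets of values of $z$, and all our maps preserve $z$. So (\ref{com1}) and (\ref{com2}) give
$$f^{n_i}=H\ [T_{n_i},\iota]\ \Big[\,\Theta_{1,n_i}\cdots\Theta_{i,n_i}\,g_{l_i}\,,\,S\Big]\ H^{-1},\qquad g_{l_i}:=\prod_{j>i}\Theta_{j,n_i}.$$
The factors of $g_{l_i}$ have disjoint supports, so $g_{l_i}-\Id=\sum_{j>i}(\Theta_{j,n_i}-\Id)$. By (D), $g_{l_i}$ belongs to $\Diff^{<s}(M)$ and is small enough for the index $l_i$. All the indices in Lemma 2 are now filled. Let $g,\varpi$ be given by that lemma, and put
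$$\Gamma:=\langle f,H,g,\varpi,\iota,S\rangle\subset\Diff^{<s}(M).$$
By Lemma 2 and (\ref{ni}), $\|f^{n_i}\|_\Gamma\le\kappa_{n_i}\log n_i=o(n_i)$. Hence $f$ is distorted in $\Gamma$, and therefore in every $\Diff^r(M)$ with $1\le r<s$. This completes both proofs. $\hfill\square$

\state{Remark.} The function $V(\log J\,\cdot)$ is bounded on bounded sets. So the powers of the diffeomorphism in the Main Theorem grow linearly even if one allows an infinite, bounded set of $C^s$ generators. Note also that $G=\Id$ when $s\le1+d/2$. In that range, $f$ is conjugate in $\Diff^{<s}(M)$ to the smooth diffeomorphism $T$.


\section{A remark on surfaces and on integer regularities}

In dimension two, a twist supported in a disc is undistorted already in class $C^1$ \cite{FH}, so our starting point is not available. On the sphere and the torus, one can use an irrational rotation as $T$ instead. For $1<s<2$, the rotation case of \S2 applies on an invariant annulus with coordinates $(\theta,t)$. Conditions (A), (B), (C) and (E) then yield a $C^s$ diffeomorphism $f=HTH^{-1}$ with $\mathrm{dist}^s_\infty(f)>0$ and $H\in\Diff^{<s}$. Militon \cite{Mi} proved that every recurrent element of $\Diff^\infty_0$ of a closed manifold is distorted, and this applies to $T$. So the first paragraph of the Main Theorem also holds on these two surfaces for $1<s<2$. We do not know what happens in higher genus.

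For integer $s$, the derivatives of order $\sigma$ of $\log Jf$ are continuous, so all its magnifications at a point are polynomials. This is why the amplitudes $\eta_j$ have to tend to zero, and why our argument cannot give linear growth. On closed manifolds of dimension greater than one, the Question for integer $s$ remains open, to our knowledge. By the Complement, if $d\ge3$ and $s\ne1+d/2$, a negative answer could not come with any uniform sublinear bound, even for elements that are almost exponentially distorted along a subsequence in class $C^{s-1}$.


\section{Appendix: Storing a sequence of diffeomorphisms}

We prove Lemma 2. Since one entry of each commutator is fixed, no perfectness result for diffeomorphism groups is needed.

Take a point $o\in\R^d$ of norm $10$. Let $\varpi$ be a smooth, compactly supported diffeomorphism of $\R^d$ that is the homothety of center $o$ and ratio $1/10$ on the ball of radius $15$ around $o$. The balls $\varpi^l(\mathbf B)$, $l\ge0$, are pairwise disjoint and converge to $o$. As $\varpi^l$ is affine on $\mathbf B$, we can choose $\varepsilon_l$ so that $\|g_l-\Id\|_{r_l}\le\varepsilon_l$ implies
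$$\|\varpi^lg_l\varpi^{-l}-\Id\|_{r_l}\le2^{-l}.$$
Let $g$ agree with $\varpi^lg_l\varpi^{-l}$ on $\varpi^l(\mathbf B)$ for each $l$, and with the identity elsewhere. The series $g-\Id=\sum_l(\varpi^lg_l\varpi^{-l}-\Id)$ converges in class $C^r$ for every $r<s$. The map $g$ is bijective, and its differential is invertible everywhere, being the identity at $o$. So $g\in\Diff^{<s}(M)$.

The element $\tilde g_l:=\varpi^{-l}g\varpi^l$ has length at most $2l+1$, preserves $\mathbf B$, and agrees with $g_l$ there. Given a word $w$ in the $g_l$, let $\tilde w$ be the same word in the $\tilde g_l$. Then $w$ and $\tilde w$ preserve $\mathbf B$ and agree on it. Since $S$ is supported in $\mathbf B$, we have $wSw^{-1}=\tilde wS\tilde w^{-1}$. Hence $[w,S]=[\tilde w,S]$, and the bound on the length follows. $\hfill\square$


\begin{small}
\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov \& A. B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. {\em Trans. Moscow Math. Soc.} {\bf 23} (1970).

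\bibitem{Av} A. Avila. Distortion elements in $\Diff^\infty(\R/\Z)$. arXiv:0808.2334.

\bibitem{CF} D. Calegari \& M. Freedman. Distortion in transformation groups. With an appendix by Y. de Cornulier. {\em Geom. Topol.} {\bf 10} (2006), 267--293.

\bibitem{DE} L. Dinamarca \& M. Escayola. Examples of distorted interval diffeomorphisms of intermediate regularity. {\em Ergodic Theory Dynam. Systems} {\bf 42} (2022); arXiv:2012.00181.

\bibitem{EM} H. Eynard-Bontemps \& E. Militon. Almost reducibility, distortion and local perfection for diffeomorphisms of one-manifolds. arXiv:2507.13770.

\bibitem{EN} H. Eynard-Bontemps \& A. Navas. How (not) to prove (un)distortion for diffeomorphisms of one-manifolds. arXiv:2607.04001.

\bibitem{FH} J. Franks \& M. Handel. Distortion elements in group actions on surfaces. {\em Duke Math. J.} {\bf 131} (2006), 441--468.

\bibitem{Ge} P. G\'erard. Microlocal defect measures. {\em Comm. Partial Differential Equations} {\bf 16} (1991).

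\bibitem{Gr} M. Gromov. Asymptotic invariants of infinite groups. In {\em Geometric Group Theory}, Vol. 2, London Math. Soc. Lecture Note Ser. {\bf 182} (1993).

\bibitem{Mi} E. Militon. \'El\'ements de distorsion de $\Diff_0^\infty(M)$. {\em Bull. Soc. Math. France} {\bf 141} (2013), 35--46.

\bibitem{Na1} A. Navas. (Un)distorted diffeomorphisms in different regularities. {\em Israel J. Math.} {\bf 244} (2021); arXiv:2004.07055.

\bibitem{Na2} A. Navas. On conjugates and the asymptotic distortion of one-dimensional $C^{1+bv}$ diffeomorphisms. {\em Int. Math. Res. Not.} (2023).

\bibitem{Ta} L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990).

\bibitem{Ts} T. Tsuboi. $\Gamma_1$-structures avec une seule feuille. {\em Ast\'erisque} {\bf 116} (1984).

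\bibitem{VH} A. G. Vitushkin \& G. M. Henkin. Linear superpositions of functions. {\em Russian Math. Surveys} {\bf 22} (1967).

\end{thebibliography}
\end{small}

\end{document}
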